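\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.}\ \em}{\medskip}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Computing a minimum degree ordering in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum degree rule repeatedly removes a vertex of smallest degree from a graph and turns its neighborhood into a clique. It is a classical way to order the pivots of a Cholesky factorization. Simulating the rule on a graph with $n$ vertices and $m$ edges takes $O(n^3)$ time. Cummings, Fahrbach and Fatehpuria [SODA 2021] improved this to $O(nm)$, which is still cubic on dense graphs. We give a Las Vegas algorithm that computes the exact minimum degree ordering, with ties broken by any prescribed order of the vertices, in $\Ot(n^{\omega})$ expected time, where $\omega<2.372$ is the exponent of matrix multiplication. A polynomially faster algorithm, even one that may break ties as it likes, would decide whether a graph has diameter at most $2$ polynomially faster than matrix multiplication.

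We also obtain an output-sensitive bound. If the filled graph has $m^+$ edges, then the ordering can be computed in $\Ot(n+(m^+)^{2\omega/(\omega+1)})\leq \Ot(n+(m^+)^{1.41})$ expected time. The previous exponent in terms of $m^+$ was $3/2$.
\end{abstract}

\section{Introduction}

To \emph{eliminate} a vertex of an undirected graph is to join all of its neighbors to each other and then delete it. This operation describes how one step of Gaussian elimination changes the nonzero pattern of a symmetric matrix. The edges created while all vertices are eliminated are called the \emph{fill}. The amount of fill depends strongly on the order of elimination, and minimizing it is NP-hard~\cite{Yan81}.

A \emph{minimum degree ordering} is obtained by always eliminating a vertex whose current degree is smallest. The rule goes back to Markowitz~\cite{Mar57} and to Tinney and Walker~\cite{TW67}. Its variants are standard tools for solving linear systems (see the survey of George and Liu~\cite{GL89}), and it is also a basic heuristic for treewidth~\cite{BK10}.

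The worst-case cost of following the rule has improved slowly. A single elimination can be carried out in $O(n^2)$ time, which gives $O(n^3)$ in total. Heggernes, Eisenstat, Kumfert and Pothen~\cite{HEKP01} analyzed the usual space-efficient implementation and obtained the bound $O(n^2m)$. Much of the later work gives up exact degrees. The widely used algorithm of Amestoy, Davis and Duff~\cite{ADD96} replaces them by upper bounds, and Fahrbach et al.~\cite{FMP18} compute in nearly linear time an ordering in which each pivot has degree within a factor $1+\eps$ of the minimum.

For the exact problem, Cummings, Fahrbach and Fatehpuria~\cite{CFF21} gave an $O(nm)$ time algorithm. By a reduction from Orthogonal Vectors they also gave evidence that no algorithm runs in $O(nm^{1-\eps})$ time on all graphs. Their hard instances are sparse, so this leaves open the complexity of the problem as a function of $n$. A dense matrix can be factored in $\Ot(n^\omega)$ arithmetic operations~\cite{BH74}. Can its minimum degree ordering be found within the same time?

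The difficulty is that the rule is adaptive. Fast factorization collects the effect of many pivots and applies it with one matrix product. The minimum degree rule, however, cannot name the next pivot until it knows what the previous one did to the degrees, and a single fill edge may change the answer. We show that this adaptivity costs only polylogarithmic factors. Call a minimum degree ordering \emph{lexicographic} if every tie is broken in favor of the vertex with the smallest number. Any other fixed order of preference can be obtained by renumbering.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that computes the lexicographic minimum degree ordering of an $n$-vertex graph, together with its fill, in $\Ot(n^\omega)$ expected time.
\end{theorem}

Theorem~\ref{thm:main} improves on the $O(nm)$ bound whenever $m\geq n^{\omega-1+\eps}$, and in particular for $m\geq n^{1.38}$. Its proof rests on two observations. First, if eliminated vertices are counted as neighbors of every vertex, then all neighborhoods only grow, and a vertex can be chosen soon only if its neighborhood is barely larger than those of the recent pivots. Second, if a union of sets exceeds each of these sets in size by less than $g$, then its exact size can be read from a \emph{sum} of vectors of length $O(g)$, one for each set, however large the sets are. The effect of $g$ consecutive pivots can therefore be computed by an $n\times g\times O(g)$ matrix product instead of an $n\times g\times n$ one.

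The vectors we use are truncated characteristic polynomials. Recovering the difference of \emph{two} similar sets from the quotient of their characteristic polynomials is the set reconciliation method of Minsky, Trachtenberg and Zippel~\cite{MTZ03}. We extend it to unions of many sets by taking a random linear combination, as is commonly done for the greatest common divisor of many polynomials~\cite{GG13}. The updates are scheduled by halving, as in recursive LU factorization~\cite{BH74}.

The exponent in Theorem~\ref{thm:main} cannot be lowered without progress on another old problem. On dense graphs, the standard way to decide whether the diameter is at most $2$ is to square the adjacency matrix. It has long been asked whether one can do better~\cite{Chu87,ACIM99}, and we know of no polynomially faster method.

\begin{theorem}\label{thm:hard}
Suppose that some minimum degree ordering of any $N$-vertex graph can be computed in time $T(N)$. Then one can decide whether an $n$-vertex graph has diameter at most $2$ in time $T(3n+1)+O(n^2)$.
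\end{theorem}

Theorem~\ref{thm:hard} is the sense in which our bound is tight. We do not claim a reduction from Boolean matrix multiplication itself.

Finally, we consider graphs with little fill. Let $m^+$ be the number of original edges plus the number of fill edges. Cummings et al.~\cite{CFF21} proved the output-sensitive bound $O(\min\{m\sqrt{m^+},\Delta m^+\}\log n)$, where $\Delta$ is the maximum degree of the input. In terms of $m^+$ alone this is $\Ot((m^+)^{3/2})$. In Section~\ref{s:fill} we lower that exponent.

\begin{theorem}\label{thm:fill}
There is a Las Vegas algorithm that computes the lexicographic minimum degree ordering in $\Ot(n+(m^+)^{2\omega/(\omega+1)})$ expected time.
\end{theorem}

\paragraph{Notation.}
The input is a simple undirected graph $G$ on the vertex set $V=\{1,\ldots,n\}$. Given a sequence of \emph{pivots} $v_1,v_2,\ldots$, we write $G_t$ for the graph left after $v_1,\ldots,v_t$ have been eliminated, so $G_0=G$. The vertices of $G_t$ are \emph{alive at time $t$}. For such a vertex $u$, let $\deg_t(u)$ be its degree in $G_t$, and let $N_t[u]$ consist of $u$ and its neighbors in $G_t$. The \emph{filled graph} is the union of all the graphs $G_t$.

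We work on a word RAM with $O(\log n)$-bit words, and $\Ot$ hides factors polylogarithmic in $n$. We let $\omega\geq 2$ be any constant such that, for $g=O(n)$, two $g\times g$ matrices of $O(\log n)$-bit integers can be multiplied in $\Ot(g^\omega)$ time. One may take $\omega<2.372$~\cite{ADV25}.

\section{Minimum degree orderings and graphs of diameter two}\label{s:hard}

A minimum degree ordering reveals whether a given family of cliques covers all pairs of vertices. This idea also underlies the lower bound in~\cite{CFF21}. Since we do not need the constructed graph to be sparse, the reduction is short.

\begin{reminder}{Theorem~\ref{thm:hard}}
Suppose that some minimum degree ordering of any $N$-vertex graph can be computed in time $T(N)$. Then one can decide whether an $n$-vertex graph has diameter at most $2$ in time $T(3n+1)+O(n^2)$.
\end{reminder}

\begin{proof}
Let $H$ be the given graph. For each vertex $x$ of $H$ create two vertices $a_x$ and $b_x$. Join $b_x$ to $a_y$ whenever $x=y$ or $xy$ is an edge of $H$. Add a clique $Z$ on $n+1$ new vertices, and join all of $Z$ to all vertices $a_x$.

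The vertices $b_x$ are pairwise nonadjacent and have degree at most $n$. As long as only these vertices are eliminated, their degrees do not change, and every other vertex has degree at least $n+1$. Hence they are the first $n$ pivots of every minimum degree ordering.

In the remaining graph, the vertices of $Z$ are adjacent to all others, and $a_x$ is adjacent to $a_y$ exactly when $x\neq y$ are at distance at most $2$ in $H$. So $H$ has diameter at most $2$ if and only if this graph is complete. As pivot number $n+1$ has minimum degree, that happens if and only if this pivot is adjacent to all other remaining vertices. If the pivot lies in $Z$, we answer yes. If it is $a_x$, one breadth-first search from $x$ in $H$ gives the answer.
\end{proof}

\section{Elimination as a process on growing sets}\label{s:sets}

In this section we restate elimination in a form in which nothing is ever deleted. The statements hold for an arbitrary sequence of pivots. For a vertex $u$ alive at time $t$, define
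\[
S_t(u)=N_t[u]\cup\{v_1,\ldots,v_t\},
\qquad
\pi_t(u)=|S_t(u)|+t=\deg_t(u)+2t+1 .
\]
We call $\pi_t(u)$ the \emph{priority} of $u$. At any fixed time, the vertices of minimum priority are those of minimum degree. For a pivot $v_i$, let $C(v_i)=S_{i-1}(v_i)$ be its set at the moment it is eliminated.

\begin{lemma}\label{L:sets}
Let $s\leq t$ and let $u$ be alive at time $t$. Put $B=\{v_{s+1},\ldots,v_t\}$ and $J=\{v\in B: u\in C(v)\}$. Then
\begin{equation}\label{eq:update}
S_t(u)=S_s(u)\;\cup\;(B\setminus J)\;\cup\;\bigcup_{v\in J}C(v),
\end{equation}
and $S_s(u)$ is disjoint from $B\setminus J$. Moreover, $\pi_s(u)+(t-s)\leq \pi_t(u)<2n$.
\end{lemma}

\begin{proof}
Let $s<i\leq t$. Since $u$ is alive at time $i$, we have $u\in C(v_i)$ exactly when $u$ is adjacent to $v_i$ in $G_{i-1}$. In that case $N_i[u]=(N_{i-1}[u]\cup N_{i-1}[v_i])\setminus\{v_i\}$, so $S_i(u)=S_{i-1}(u)\cup C(v_i)$. Otherwise $S_i(u)=S_{i-1}(u)\cup\{v_i\}$. This gives~\eqref{eq:update} by induction.

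An edge disappears only when one of its ends is eliminated. So if $v_i\in B\setminus J$, then $v_i$ is not adjacent to $u$ in $G_s$ either. It is also alive at time $s$ and different from $u$, and hence $v_i\notin S_s(u)$. The bounds on the priority follow from $S_s(u)\subseteq S_t(u)\subseteq V$ and $t<n$.
\end{proof}

Maintaining all the sets $S_t(u)$ is the expensive part of the problem. The sets of the pivots alone are easy to obtain, by the classical technique of element absorption~\cite{GL89}. We include the argument.

\begin{lemma}\label{L:pivots}
Suppose that the pivots are revealed one at a time. Then each set $C(v)$ can be computed, as a bit vector, as soon as $v$ is revealed, in $O(n^2)$ total time.
\end{lemma}

\begin{proof}
We keep a list $L$ of earlier pivots such that the set of every earlier pivot is contained in $C(w)$ for some $w\in L$. Let $v$ be the next pivot. By~\eqref{eq:update} with $s=0$, the set $C(v)$ is the union of $N_0[v]$, the set of earlier pivots, and those earlier sets $C(w)$ that contain $v$. By the property of $L$, it is enough to use the sets with $w\in L$.

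We scan $L$, form this union, delete from $L$ the pivots whose sets were used, and insert $v$. The property of $L$ is preserved, because the deleted sets are contained in $C(v)$. The step takes $O(n)$ time, plus $O(n)$ time for each deletion, and every pivot is deleted at most once.
\end{proof}

\section{Reaching matrix multiplication time}\label{s:main}

We first describe the sketches that measure unions, and then the recursion that uses them. We may assume that $n$ exceeds a suitable constant.

\subsection{Unions of similar sets}

Fix a prime $p$ with $n^5\leq p\leq 2n^5$, and view the vertices $1,\ldots,n$ as elements of $\F_p$. Choose $z$ uniformly from $\F_p\setminus\{0,1,\ldots,n\}$ and, for each $v\in V$, choose $r_v$ uniformly from $\F_p$. All choices are independent.

For $S\subseteq V$ let
\[
P_S(X)=\prod_{x\in S}(X-x)\in\F_p[X].
\]
This polynomial vanishes neither at $0$ nor at $z$. If $f$ is a rational function with no pole at $0$ or $z$, let $[f]_g$ be the pair formed by the power series of $f$ modulo $X^{2g}$ and the value $f(z)$. Thus $[f]_g$ is a vector of $2g+1$ field elements, and $f\mapsto[f]_g$ is a homomorphism into the ring $\F_p[X]/(X^{2g})\times\F_p$. The \emph{sketch of order $g$} of a set $S$ is
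\[
\bigl(|S|,\ [P_S]_g\bigr).
\]
We call its first component the \emph{size}. A sketch of lower order is obtained by truncation.

We use the following standard algorithms~\cite{BGY80,GG13}. Each takes $\Ot(g)$ time.
\begin{itemize}
\item Multiplying or inverting power series modulo $X^{2g}$, and expanding a product of at most $g$ linear factors.
\item Pad\'e approximation: given a series $f$ modulo $X^{2g}$, decide whether there are polynomials $\widehat R,\widehat Q$ of degree less than $g$ with $\widehat Q(0)\neq 0$ and $\widehat R\equiv f\widehat Q \pmod{X^{2g}}$. If there are, return such a pair with $\gcd(\widehat R,\widehat Q)=1$ and $\widehat Q$ monic.
\end{itemize}
The fraction $\widehat R/\widehat Q$ is unique when it exists. Indeed, for two solutions the polynomial $\widehat R\widehat Q'-\widehat R'\widehat Q$ has degree less than $2g$ and is divisible by $X^{2g}$.

Suppose that we hold the sketch of order $g$ of a set $T$, and want to add to $T$ the sets $C(v)$ for $v\in J$. The procedure Merge receives this sketch and the single vector
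\begin{equation}\label{eq:W}
W=\sum_{v\in J}\bigl[\,r_v/P_{C(v)}\,\bigr]_g .
\end{equation}
It computes the pair $(f,\phi)=1+[P_T]_g\cdot W$ and applies Pad\'e approximation to the series $f$. It \emph{rejects} if there is no solution, or if the solution has $\widehat R(z)\neq \phi\,\widehat Q(z)$. Otherwise it returns
\[
\bigl(|T|+\deg\widehat Q,\ \ [P_T]_g\cdot[\widehat Q]_g\bigr).
\]
Merge takes $\Ot(g)$ time on every input, including inputs that are not sketches of any set.

\begin{lemma}\label{L:merge}
Let $T$ and $C(v)$, $v\in J$, be subsets of $V$, each of size at least $\kappa$, and let $Y$ be their union.
\begin{enumerate}
\item[(a)] If $|Y|<\kappa+g$, then for every outcome of the random choices Merge returns the sketch of a set $Y'$ with $T\subseteq Y'\subseteq Y$.
\item[(b)] If the sets are fixed independently of the random choices, then with probability $1-O((n+g)/p)$ one of the following holds: Merge returns the sketch of $Y$, or Merge rejects and $|Y|\geq\kappa+g$.
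\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=Y\setminus T$. For $v\in J$ we have $P_T/P_{C(v)}=P_{Y\setminus C(v)}/P_D$. Therefore $(f,\phi)=[R/P_D]_g$, where
\[
R=P_D+\sum_{v\in J}r_v\,P_{Y\setminus C(v)} .
\]
Both $R$ and $P_D$ have degree at most $\min\{n,\,|Y|-\kappa\}$.

(a) Here both degrees are less than $g$. So Pad\'e approximation returns the fraction $R/P_D$ in lowest terms, and the test at $z$ succeeds. The denominator $\widehat Q$ is a monic divisor of $P_D$, and hence equals $P_{D'}$ for some $D'\subseteq D$. Merge returns the sketch of $T\cup D'$.

(b) Let $x\in D$. Then $P_D(x)=0$, while $P_{Y\setminus C(v)}(x)\neq 0$ for every $v\in J$ with $x\in C(v)$. At least one such $v$ exists. So $R(x)$ is a nonzero linear form in the values $r_v$, and it vanishes with probability $1/p$. With probability at least $1-n/p$ it vanishes for no $x\in D$, and then $R/P_D$ is in lowest terms.

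Fix values $r_v$ for which this holds. The series $f$ does not depend on $z$, so neither does the outcome of Pad\'e approximation. If it returns a fraction equal to $R/P_D$, then $\widehat Q=P_D$ and Merge returns the sketch of $Y$. If it returns a different fraction, then $\widehat RP_D-R\widehat Q$ is a nonzero polynomial of degree less than $n+g$. Merge rejects unless $z$ is a root of this polynomial, which has probability at most $(n+g)/(p-n-1)$. If there is no solution, Merge rejects. Finally, by part~(a), Merge can reject only when $|Y|\geq\kappa+g$.
\end{proof}

\subsection{The algorithm}

By Lemma~\ref{L:sets}, every elimination raises the priority of every remaining vertex. The priorities of the successive pivots in a minimum degree ordering therefore form a strictly increasing sequence of integers below $2n$. Our algorithm goes through these integers by recursive halving. Its pseudocode is given in the appendix.

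Let $g_0$ be the power of two with $2n\leq g_0<4n$. The pivots chosen so far, and their number $t$, are global. A \emph{record} consists of an alive vertex and a sketch, which is meant to be the sketch of its set $S_t(u)$. The call Order$(a,g,U)$ receives a list $U$ of records of order $g$, at most one for each vertex. Its task is to choose all pivots whose priority lies in $[a,a+g)$. We start with Order$(0,g_0,U)$, where $U$ holds the sketch of $N_0[u]$ for every $u\in V$.

On entry, a call checks that every record satisfies $\text{size}+t\geq a$. If some record does not, the whole run \emph{aborts}.

Suppose that $g=1$. If $U$ is empty, the call returns. Otherwise it takes the vertex $v$ with the smallest number in $U$ and computes the true set $C(v)$ by Lemma~\ref{L:pivots}. If $|C(v)|+t\neq a$, the run aborts. If not, $v$ becomes the next pivot, $t$ increases by one, and we store $[r_v/P_{C(v)}]_{g_0}$.

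For $g>1$ the call has three steps.
\begin{enumerate}
\item Let $U_1$ consist of copies, truncated to order $g/2$, of the records with $\text{size}+t<a+g/2$. Run Order$(a,g/2,U_1)$, and let $B$ be the set of pivots that it chooses. The records in $U$ are not changed by this call.
\item For each record in $U$ whose vertex $u$ is not in $B$, let $J_u=\{v\in B:u\in C(v)\}$. Add $|B\setminus J_u|$ to the size of its sketch, and multiply the second component by $[P_{B\setminus J_u}]_g$. Apply Merge to the result and to the vector $W_u$ given by~\eqref{eq:W} with $J=J_u$.
\item Let $U_2$ consist of the records returned by Merge that have $\text{size}+t<a+g$, for the current value of $t$, truncated to order $g/2$. Run Order$(a+g/2,g/2,U_2)$.
\end{enumerate}
In step~2 all vectors $W_u$ are computed together. They are the rows of the product of two matrices: the $0/1$ matrix whose entry $(u,v)$ tells whether $u\in C(v)$, and the matrix whose row $v\in B$ is $[r_v/P_{C(v)}]_g$.

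We begin the analysis with the running time.

\begin{lemma}\label{L:time}
For every outcome of the random choices, a run takes $\Ot(n^\omega)$ time.
\end{lemma}

\begin{proof}
The initial sketches and the stored vectors take $\Ot(n)$ time each. The sets $C(v)$ take $O(n^2)$ time in total by Lemma~\ref{L:pivots}. Apart from this, a call with $g=1$ takes $\Ot(n)$ time.

Consider a call with $g>1$, without its recursive calls. Each leaf of the recursion chooses at most one pivot, so $|B|\leq g/2$. The matrices in step~2 thus have dimensions at most $n\times g$ and $g\times(2g+1)$. Since $g<4n$, their product splits into $O(n/g)$ products of $g\times g$ matrices. We compute these over the integers and reduce modulo $p$, in $\Ot(ng^{\omega-1})$ time. All other work takes $\Ot(g)$ time per record.

There are at most $g_0/g$ calls with parameter $g$, and together they take $\Ot(n^2g^{\omega-2})$ time. Summing over the $O(\log n)$ values of $g\leq g_0$ proves the lemma.
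\end{proof}

Next we show that the algorithm never gives a wrong answer. The reason is that an unlucky random choice can only underestimate the set of a vertex that is still a candidate. It is then enough to check the one vertex that is chosen.

\begin{lemma}\label{L:sound}
At every moment, the pivots chosen so far form a prefix of the lexicographic minimum degree ordering. A run that does not abort produces the whole ordering.
\end{lemma}

\begin{proof}
Call a record of $u$ \emph{safe} at time $t$ if it holds the sketch of a subset of $S_t(u)$. Consider the following conditions on entry to Order$(a,g,U)$.
\begin{enumerate}
\item[(I1)] Every alive vertex has priority at least $a$.
\item[(I2)] Every alive vertex of priority less than $a+g$ has a safe record in $U$.
\end{enumerate}
Nothing is required of the other records. Both conditions hold for the initial call. We prove by induction on $g$ that if they hold for a call, then they hold for all calls nested in it, every pivot it chooses is correct, and, if it returns, all alive vertices then have priority at least $a+g$. This implies the lemma, because all priorities are less than $g_0$.

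Let $g=1$. If $U$ is empty, then by (I2) no alive vertex has priority $a$, and we are done. Otherwise, suppose that the run does not abort, and let $v$ be the chosen vertex. The check shows that $v$ has priority $a$, which is the minimum by (I1). By (I2), every vertex of priority $a$ appears in $U$, so $v$ has the smallest number among them. After $v$ is eliminated, all priorities are at least $a+1$ by Lemma~\ref{L:sets}.

Let $g>1$, and let $s$ be the value of $t$ on entry. A safe record of $u$ has $\text{size}+s\leq\pi_s(u)$. So every vertex of priority less than $a+g/2$ gets a safe record in $U_1$, and both conditions hold for the first recursive call. Suppose that this call returns at time $t$. By induction, (I1) holds for the second call.

To check (I2) for the second call, let $u$ be alive at time $t$ with $\pi_t(u)<a+g$. Then also $\pi_s(u)<a+g$, so its record in $U$ is the sketch of some $S\subseteq S_s(u)$. Put $\kappa=a-s$. The check on entry gives $|S|\geq\kappa$. For $v\in B$, condition (I1) gives $|C(v)|\geq|S_s(v)|\geq\kappa$. By Lemma~\ref{L:sets}, the set $S$ is disjoint from $B\setminus J_u$, so step~2 passes to Merge the sketch of $T=S\cup(B\setminus J_u)$. By the same lemma,
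\[
Y=T\cup\bigcup_{v\in J_u}C(v)\subseteq S_t(u),
\qquad\text{and hence}\qquad
|Y|<a+g-t\leq\kappa+g .
\]
By Lemma~\ref{L:merge}(a), Merge returns the sketch of a subset of $Y$. This record is safe at time $t$, and step~3 puts it into $U_2$. So (I2) holds, and the induction hypothesis for the second call completes the proof.
\end{proof}

It remains to show that aborts are rare.

\begin{lemma}\label{L:success}
A run aborts with probability $O(n^{-2})$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be the lexicographic minimum degree ordering, and let $t(a)$ be the number of indices $i$ with $\pi_{i-1}(v_i)<a$. On entry to Order$(a,g,U)$ we have $t=t(a)$. Indeed, the pivots so far form a prefix of the ordering and were chosen at priorities less than $a$, while by (I1) all later pivots have priority at least $a$.

For each interval $[a,a+g)$ of the recursion with $g>1$, and each vertex $u$ alive at time $t(a+g/2)$, consider Lemma~\ref{L:merge} for
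\[
B=\{v_{t(a)+1},\ldots,v_{t(a+g/2)}\},\quad
J=J_u,\quad
T=S_{t(a)}(u)\cup(B\setminus J_u),\quad
\kappa=a-t(a).
\]
All vertices alive at time $t(a)$ have priority at least $a$, so the sets have size at least $\kappa$. By Lemma~\ref{L:sets}, their union is $Y=S_{t(a+g/2)}(u)$. There are $O(n^2)$ such instances, and they depend only on $G$. Hence the conclusion of Lemma~\ref{L:merge}(b) holds for all of them, except with probability $O(n^3/p)=O(n^{-2})$. Assume that it does.

We claim that on entry to each call, $U$ consists of exactly the alive vertices of priority less than $a+g$, each with the sketch of its true set. This holds for the initial call, and step~1 passes it on to the first recursive call. In step~2, the input to Merge is then one of the instances above. If Merge returns the sketch of $Y$, then step~3 keeps $u$ exactly when its priority is less than $a+g$. If Merge rejects, then the priority of $u$ is $|Y|+t(a+g/2)\geq\kappa+g+t(a)=a+g$, so $u$ is rightly left out. This proves the claim.

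By the claim and (I1), every check on entry succeeds. In a call with $g=1$ every vertex in $U$ has priority exactly $a$, so the check of the pivot succeeds as well.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:main}}
There is a Las Vegas algorithm that computes the lexicographic minimum degree ordering of an $n$-vertex graph, together with its fill, in $\Ot(n^\omega)$ expected time.
\end{reminder}

\begin{proof}
We find $p$ in polylogarithmic expected time by testing random integers for primality. We then repeat the run, with fresh values $z$ and $r_v$, until it does not abort. By Lemmas~\ref{L:time} and~\ref{L:success} this takes $\Ot(n^\omega)$ expected time, and by Lemma~\ref{L:sound} the ordering is always correct. The edges of the filled graph are the pairs $v_iu$ with $u\in C(v_i)\setminus\{v_1,\ldots,v_i\}$, so the fill can be listed in $O(n^2)$ further time.
\end{proof}

\section{Graphs with little fill}\label{s:fill}

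When the minimum degree is small, explicit elimination is cheap. When it is large, few vertices can be left, since all of their edges belong to the filled graph. We balance the two cases in the way that Alon, Yuster and Zwick~\cite{AYZ97} do for triangle detection. The algorithm does not need to know $m^+$.

\begin{reminder}{Theorem~\ref{thm:fill}}
There is a Las Vegas algorithm that computes the lexicographic minimum degree ordering in $\Ot(n+(m^+)^{2\omega/(\omega+1)})$ expected time.
\end{reminder}

\begin{proof}
We store the adjacency lists, and the vertices ordered by degree and then by number, in balanced search trees. This takes $\Ot(n+m)$ time, after which a pivot of degree $d$ can be eliminated in $\Ot(d^2+1)$ time. Before each step, let $r$ be the number of alive vertices and let $d$ be their minimum degree. If $d\leq r^{(\omega-1)/2}$, we eliminate the next pivot explicitly. Otherwise we renumber the alive vertices, keeping their order, and finish with the algorithm of Theorem~\ref{thm:main}.

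The current graph is a subgraph of the filled graph, so $rd\leq 2m^+$ at all times. At the switch this gives $r^{(\omega+1)/2}<2m^+$. The last phase therefore takes $\Ot(r^\omega)=\Ot((m^+)^{2\omega/(\omega+1)})$ expected time.

In an explicit step with $d\geq 1$ we have $d\leq(2m^+/d)^{(\omega-1)/2}$, that is, $d\leq(2m^+)^{(\omega-1)/(\omega+1)}$. The degrees of all pivots sum to $m^+$. Hence the explicit steps take $\Ot(n+m^+\cdot(m^+)^{(\omega-1)/(\omega+1)})$ time, which is the claimed bound.
\end{proof}

\newpage
\section{Appendix}

\begin{algorithm}[H]
\caption{Order$(a,g,U)$}
\lIf{some record in $U$ has $\mathrm{size}+t<a$}{abort}
\If{$g=1$}{
  \If{$U\neq\emptyset$}{
    $v\gets$ the vertex with the smallest number in $U$\;
    compute $C(v)$ by Lemma~\ref{L:pivots}\;
    \lIf{$|C(v)|+t\neq a$}{abort}
    $t\gets t+1$; $v_t\gets v$; store $[r_v/P_{C(v)}]_{g_0}$\;
  }
  \Return\;
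}
$U_1\gets$ copies of the records with $\mathrm{size}+t<a+g/2$, truncated to order $g/2$\;
$s\gets t$\;
Order$(a,g/2,U_1)$\;
$B\gets\{v_{s+1},\ldots,v_t\}$; remove the records of $B$ from $U$\;
$J_u\gets\{v\in B:u\in C(v)\}$ for every vertex $u$ in $U$\;
compute all $W_u=\sum_{v\in J_u}[r_v/P_{C(v)}]_g$ with one matrix product\;
$U_2\gets\emptyset$\;
\ForEach{record in $U$, with vertex $u$ and sketch $(\ell,P)$}{
  run Merge on $\bigl(\ell+|B\setminus J_u|,\ P\cdot[P_{B\setminus J_u}]_g\bigr)$ and $W_u$\;
  \If{Merge returns $(\ell',P')$ and $\ell'+t<a+g$}{
    add $u$ to $U_2$ with the sketch $(\ell',P')$, truncated to order $g/2$\;
  }
}
Order$(a+g/2,g/2,U_2)$\;
\end{algorithm}

\end{document}
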